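# On 2D Euler Equations: Eigenvalue Collisions, Normal Forms and Sharp Growth Rates for the Linearization at a Single Mode

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the 2D Euler equation linearized at a steady state with Fourier modes $\pm p$. The number of unstable eigenvalues of each invariant subsystem is known, and we determine their type. The two unstable eigenvalues of a subsystem with two modes in the unstable disk are real on one side of a single increasing analytic curve, form a Jordan block on it, and are non-real on the other side. We enclose this curve in the optimal cone. We also give a normal form for each subsystem and prove that the zero Floquet exponent is always the most unstable one. On the square torus the leading eigenvalue is real and semisimple exactly when $|p|^2>2$, and we find the exact order of growth of the linearized flow for every $p$.

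## I. Introduction

In [1], Li linearized the 2D Euler equation at the steady state whose only Fourier modes are $\pm p$. The linearization splits along the classes $\hat k+\mathbb Zp$. His spectral theorem identifies the essential spectrum of a class as a segment of the imaginary axis. A class that misses the disk $|k|\le|p|$ has no other spectrum. For the remaining classes, the theorem says only that the point spectrum is symmetric about both axes.

In [3], Latushkin, Li and Stanislavova bounded the number of non-imaginary eigenvalues by twice the number of lattice points in the open disk that are not parallel to $p$. In [4, 5], a class with one point in the open disk was shown to have a real pair of eigenvalues; see also [9]. In [6], Dullin and Marangell proved for primitive $p$ that the bound of [3] is attained, and that a class with two points has either two real pairs or a complex quadruple.

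In [7], Lin and Xu used the index theory of [8] on a family of shear flows containing the sinusoidal one. They obtained an exact count of unstable modes, and the nonnegativity of the Energy-Casimir form on the center space. A wave operator for the stable sinusoidal flow was constructed in [10]. Growth caused by embedded eigenvalues of shear flows is studied in [11].

The count does not decide between real and non-real eigenvalues, locate the Jordan blocks, or identify the leading eigenvalue. We describe a class by its distance $\alpha$ from the line through $p$ and by its Floquet exponent $\beta$, and prove the following.

1. A class with two points in the open disk has real unstable eigenvalues exactly when $\beta\le\beta_*(\alpha)$. The function $\beta_*$ is analytic and strictly increasing. It satisfies $\alpha/3<\beta_*<\alpha/\sqrt3$, and both constants are optimal (Theorem V.1).
2. A class that misses the circle $|k|=|p|$ is similar to the direct sum of a constant-coefficient operator and a finite matrix. For a class that meets the circle, the growth on the center space is exactly of order $\sqrt t$ (Theorem III.1).
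3. For each $\alpha$, the growth rate is largest at $\beta=0$ and only there (Theorem VI.1).
4. On the square torus the leading eigenvalue is real and semisimple for every $|p|^2>2$. We obtain the exact order of growth for every $p$, and the optimal bound for the exponent (Theorem VI.2).

Our tools are the continued fractions of Meshalkin and Sinai [2], Pontryagin's invariant subspace theorem, and Hill's determinant. The use of Hill's determinant for this problem, and the expansion (V.2), are due to [6]. Lemmas III.1 and III.2 are essentially known from [6, 7], and we include short proofs covering all classes.

Section II sets up the problem, and Section III gives the normal form. Section IV studies classes with two points by continued fractions. Section V determines the point spectrum, Section VI treats the growth rates, and Section VII concludes.

## II. The Formulation of the Problem

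We regard wave vectors as complex numbers. They run over a lattice, which is $\mathbb Z[i]$ for the square torus. The torus may be any flat torus, except in Theorem VI.2. In the normalization of [1], the linearized equation is $\dot\omega=\mathcal L\omega$ in $\ell^2$, where $\Gamma\ne0$ is the amplitude of the steady state and

$$
(\mathcal L\omega)_k=\tfrac12(p_1k_2-p_2k_1)\big[\Gamma\rho_{k-p}\,\omega_{k-p}-\bar\Gamma\rho_{k+p}\,\omega_{k+p}\big],\qquad \rho_k=|k|^{-2}-|p|^{-2}.
$$

The derivative of the Euler vector field is $2\mathcal L$, which only rescales time.

The operator $\mathcal L$ vanishes on the line through $p$. For any other class $\hat k+\mathbb Zp$, put

$$
\alpha=|\mathrm{Im}(\hat k/p)|>0,\qquad \beta=\mathrm{dist}(\mathrm{Re}(\hat k/p),\mathbb Z)\in[0,\tfrac12].
$$

After a relabeling and a change of phases, the restriction of $\mathcal L$ to the class, called $\mathcal L_A$ in [1], becomes $\frac12|\Gamma|\alpha M$ on $\ell^2(\mathbb Z)$. Here

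$$
M=JD,\quad (Jx)_n=x_{n+1}-x_{n-1},\quad D=\mathrm{diag}(d_n),\quad d_n=1-\frac1{r_n},\quad r_n=\alpha^2+(n+\beta)^2 .
$$

We treat $\alpha$ and $\beta$ as continuous parameters. The operator $M$ is real, and conjugation by $\mathrm{diag}((-1)^n)$ changes its sign. Also $M-J$ is of trace class. So the spectrum outside $[-2i,2i]$ consists of isolated eigenvalues of finite multiplicity, symmetric about both axes.

**Definition II.1 (Types).** Let $\kappa=\#\{n:d_n<0\}$ count the points of the class in the open disk. Let $Z=\{n:d_n=0\}$ label its points on the circle.

With $r=r_0$ we have $r_{\pm1}=1+r\pm2\beta$ and $r_{-2}=4+r-4\beta$. Only $d_0$ and $d_{-1}$ can be nonpositive. We have $\kappa=1$ when $2\beta\le r<1$, and $\kappa=2$ when $r<2\beta$. The last condition is equivalent to

$$
\alpha<\sqrt3/2,\qquad \beta>\beta_1(\alpha):=1-\sqrt{1-\alpha^2}.
$$

Since $d_1+d_{-1}=2-2(1+r)/((1+r)^2-4\beta^2)$,

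$$
d_1+d_{-1}-\frac{2r}{1+2r}\ \text{ has the sign of }\ r-2\beta. \tag{II.1}
$$

If $Mx=\lambda x$ and $u=Dx$, then for $n\notin Z$,

$$
u_{n+1}-u_{n-1}=\lambda u_n/d_n, \tag{II.2}
$$

$$
\mathrm{Re}(u_{n+1}\bar u_n)-\mathrm{Re}(u_n\bar u_{n-1})=(\mathrm{Re}\,\lambda)\,|u_n|^2/d_n. \tag{II.3}
$$

Put $\phi_n=x_n/r_n$ and $\phi(\theta)=\sum\phi_ne^{i(n+\beta)\theta}$. Then $J$ becomes multiplication by $-2i\sin\theta$, and $\phi$ solves Rayleigh's equation

$$
W(\phi''-\alpha^2\phi)=W''\phi,\qquad W=\lambda+2i\sin\theta. \tag{II.4}
$$

For $y>0$ with $y^2+\alpha^2>1$, let $\delta(y)=1-(y^2+\alpha^2)^{-1}$. For $\mathrm{Re}\,\lambda>0$, let $K(y)$ be the continued fraction generated by

$$
K(y)=\frac1{\lambda/\delta(y)+K(y+1)},
$$

and write $K_n=K(|n+\beta|)$.

The quotient $K(y)/\delta(y)$ is the first diagonal resolvent entry of the skew-symmetric half-line Jacobi matrix with entries $\pm\sqrt{\delta(y+j)\delta(y+j+1)}$. Hence the fraction converges, and

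$$
K(y)=\int_0^4\frac{\lambda\,d\mu_y(s)}{\lambda^2+s} \tag{II.5}
$$

for a positive measure $\mu_y$. On a tail where $d_n>0$, the square summable solutions of (II.2) satisfy $u_n=-K_nu_{n-1}$ on the right and $u_n=K_nu_{n+1}$ on the left.

**Lemma II.1.** *Let $\lambda>0$. Then $0<K(y)<1$, $K(y)$ increases strictly with $y$, and $\lambda K(y)$ increases with $\lambda$. Moreover,*

$$
K(y)\big(\lambda/\delta(y)+K(y)\big)<1. \tag{II.6}
$$

Proof: The function $l(y)=\lambda/\delta(y)$ is decreasing and convex. If $K(y+2)\le1$, then
$$K(y+1)\ge\frac1{1+l(y+1)}>1-l(y),$$
so $K(y)<1$. Applied to the even convergents, this implication gives $K\le1$. One more application gives $K<1$.

For $y<y'$,
$$K(y')-K(y)=K(y)K(y')\big[l(y)-l(y')-\big(K(y'+1)-K(y+1)\big)\big].$$
Iterate this identity. The remainder tends to zero because $\prod_jK(y+j)=0$. We obtain an alternating series with strictly decreasing terms, so $K(y')>K(y)$. Inequality (II.6) follows from $K(y)<K(y+1)$. The monotonicity in $\lambda$ follows from (II.5). $\Box$

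## III. The Normal Form and Liapunov Stability on the Center Space

Let $M'$ be the compression of $M$ to $H'=\ell^2(\mathbb Z\setminus Z)$. Since $M$ annihilates $\ker D$, the operators $M$ and $M'$ have the same nonzero eigenvalues, with the same multiplicities. The Energy-Casimir form $[x,y]=\langle Dx,y\rangle$ is nondegenerate on $H'$ and has $\kappa$ negative directions. The operator $M'$ is skew-adjoint for this form.

**Lemma III.1.** *$M'$ has no eigenvalue on the imaginary axis.*

Proof: A nonzero imaginary eigenvalue gives a solution $\phi\in H^2_{loc}$ of (II.4). The function $q=W'/W$ is real, and away from the zeros of $W$,

$$
\big(\bar\phi(\phi'-q\phi)\big)'=|\phi'-q\phi|^2+\alpha^2|\phi|^2.
$$

If $W$ has no zeros, integrate over a period. Otherwise $W''\neq0$ at each zero, so $\phi''\in L^2_{loc}$ forces $\phi$ to vanish there. We then integrate between consecutive zeros, and the boundary terms vanish because $\phi\in C^1$. In both cases $\phi=0$.

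For $\lambda=0$ we have $u_{n+1}=u_{n-1}$ for all $n\notin Z$. The set $\mathbb Z\setminus Z$ is a line or two half-lines, and $u\in\ell^2$. Hence $u=0$. $\Box$

Let $\Pi$ be the Riesz projection of $M'$ for its non-imaginary eigenvalues, and let $E^c=\ker\Pi$.

**Lemma III.2.** *$M$ has exactly $\kappa$ eigenvalues with $\mathrm{Re}\,\lambda>0$, counted with algebraic multiplicity. On $E^c$, the form $[\cdot,\cdot]$ is an inner product equivalent to the usual one.*

Proof: The form vanishes on the sum of the root spaces with $\mathrm{Re}\,\lambda>0$, so this sum has dimension at most $\kappa$. Pontryagin's theorem [12] states that an operator which is skew-adjoint for such a form has a $\kappa$-dimensional invariant subspace whose eigenvalues satisfy $\mathrm{Re}\,\lambda\ge0$. Together with Lemma III.1, this gives the count.

By the symmetry of the spectrum, $\Pi$ is self-adjoint for the form. Its range is therefore nondegenerate. It has dimension $2\kappa$ and contains a null subspace of dimension $\kappa$, so it carries all the negative directions. Thus the form is positive definite on $E^c$. It is coercive there because $D-I$ is compact. $\Box$

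The center space of $M$ is $X^c=\ker D\oplus E^c$. We write $f\asymp g$ when $f/g$ lies between two positive constants independent of $t$.

**Theorem III.1 (The Normal Form Theorem).** *$M'$ is similar to $J\oplus F$, where $F$ is a $2\kappa\times2\kappa$ matrix without imaginary eigenvalues. Furthermore:*

1. *If $Z=\emptyset$, then $M=M'$ and $e^{tM}$ is bounded on $X^c$.*
2. *If $Z\ne\emptyset$, then $0$ is the only imaginary eigenvalue of $M$, and $\|e^{tM}|_{X^c}\|\asymp\sqrt{1+|t|}$.*

Proof: Let $g=(\sqrt{\lambda^2+4}-\lambda)/2$. The numbers $1/d_n-1$, $n\notin Z$, are summable. So the usual Volterra iteration gives Jost solutions of (II.2), with $u^+_n\sim(-g)^n$ as $n\to+\infty$ and $u_n^-\sim g^{-n}$ as $n\to-\infty$. They are continuous in $\lambda$ from the right half-plane up to the open segment $(-2i,2i)$.

On this segment $|g|=1$ and $\mathrm{Re}\,g>0$, and (II.3) gives

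$$
\mathrm{Re}\big(u^\pm_{n+1}\overline{u^\pm_n}\big)=\mp\,\mathrm{Re}\,g\ne0. \tag{III.1}
$$

If $Z=\emptyset$, this shows that $u^+$ and $u^-$ are independent. If $Z\neq\emptyset$, it shows that they do not vanish at $\max Z$ and $\min Z$, respectively. In both cases the matrix entries of $(\lambda-M')^{-1}$ extend continuously to the open segment. By Lemma III.1 there are no atoms at $\pm2i$. So the skew-adjoint operator $M'$ on $(E^c,[\cdot,\cdot])$ is purely absolutely continuous.

Extend this inner product to $\ell^2(\mathbb Z)$ by declaring $E^c$, $\mathrm{Ran}\,\Pi$ and $\ker D$ orthogonal, with the usual product on the last two. It has the form $\langle Q\cdot,\cdot\rangle$, with $Q-I$ of trace class. Extend $M'|_{E^c}$ by zero to an operator $N$. Then $Q^{1/2}NQ^{-1/2}$ is skew-adjoint and differs from $J$ by a trace class operator. By the Kato–Rosenblum theorem [13], two such operators have unitarily equivalent absolutely continuous parts. Hence $M'|_{E^c}$ is similar to $J$. This proves the normal form and claim 1.

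Now let $j\in Z$. Let $f^0$ be the component of $Je_j$ in $H'$, and put $f=(I-\Pi)f^0$. For a solution in $X^c$, the component $x'\in E^c$ stays bounded, and $\dot x_j=-[x',f]$. Thus $x_j(t)-x_j(0)$ is a linear functional of $x'(0)$ with squared norm

$$
\int\frac{4\sin^2(t\tau/2)}{\tau^2}\,d\nu(\tau), \tag{III.2}
$$

where $\nu$ is the spectral measure of $f$.

Near $0$ the density of $\nu$ is the continuous function $\pi^{-1}\mathrm{Re}[(i\tau+0-M')^{-1}f^0,f^0]$, because $\Pi f^0$ contributes a purely imaginary term. The bracket is the sum of $-u^+_{j+1}/u^+_j$, present if $j=\max Z$, and $u^-_{j-1}/u^-_j$, present if $j=\min Z$. Each has positive real part by (III.1). So the density is positive at $0$, and (III.2) is asymptotic to a positive multiple of $|t|$. $\Box$

## IV. Classes with Two Points in the Disk: A Continued Fraction Study

In this section $\kappa=2$. Write

$$
a=\frac1{|d_0|}=\frac r{1-r},\qquad c=|d_{-1}|,\qquad d=d_1 .
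$$

Then $a\le1/c$, $d<2/3$ and $d_{-2}<3/4$.

Let $\lambda$ be an eigenvalue with $\sigma=\mathrm{Re}\,\lambda>0$. Equations (II.2) at $n=0$ and $n=-1$ show that the eigenvector is unique up to a factor. It can be normalized so that

$$
u_0=1,\qquad u_{-1}=-A,\qquad A=K_1-a\lambda,\qquad A\,(\lambda/c-K_{-2})=1. \tag{IV.1}
$$

Put $m_n=|u_n|^2/|d_n|$. Summing (II.3) gives, for $j\ge1$,

$$
\sigma\sum_{n\ge j}m_n=-\mathrm{Re}(u_j\bar u_{j-1}),\qquad \sigma\sum_{n\le-2}m_n=\mathrm{Re}(u_{-1}\bar u_{-2}). \tag{IV.2}
$$

**Lemma IV.1.** *If $\lambda$ is non-real or algebraically multiple, then*

$$
m_0=\sum_{n\text{ even},\,n\ne0}m_n,\qquad m_{-1}=\sum_{n\text{ odd},\,n\ne-1}m_n, \tag{IV.3}
$$

$$
2\sigma\le\sqrt{|d_0|d_1}+\sqrt{|d_{-1}|d_{-2}},\qquad\text{and}\qquad \alpha\sigma<1/\sqrt6. \tag{IV.4}
$$

Proof: Since $\sigma\neq0$, we have $\sum d_n|x_n|^2=0$. The vector $\tilde x_n=(-1)^nu_n$ satisfies $M^T\tilde x=\lambda\tilde x$. If $\lambda$ is non-real, then $\bar x$ belongs to a different eigenvalue. If $\lambda$ is real and multiple, then $\bar x=x\in\mathrm{Ran}(M-\lambda)$. In both cases $\tilde x^T\bar x=0$, that is, $\sum(-1)^nd_n|x_n|^2=0$. The two identities together give (IV.3).

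In particular $m_1\le m_{-1}$ and $m_{-2}\le m_0$. By (IV.2) and (IV.3),

$$
\sigma(m_0+m_{-1})\le|u_0u_1|+|u_{-1}u_{-2}|\le\Big(\sqrt{|d_0|d_1}+\sqrt{|d_{-1}|d_{-2}}\Big)\sqrt{m_0m_{-1}}.
$$

This gives the first inequality in (IV.4).

Next, $\alpha^2|d_0|=1+\beta^2-r-\beta^2/r\le(1-\beta)^2$. In the same way $\alpha^2|d_{-1}|\le\beta^2$. Since $\sqrt{1-1/r}$ is concave in $r$,

$$
2\alpha\sigma\le(1-\beta)\sqrt{d_1}+\beta\sqrt{d_{-2}}\le\sqrt{1-1/\bar r},\qquad \bar r=(1-\beta)r_1+\beta r_{-2}.
$$

Finally, $\bar r=1+r+5\beta-6\beta^2<1+7\beta-6\beta^2\le3$. $\Box$

Now let $\lambda$ be real. Then $A>0$. Otherwise both factors in the last equation of (IV.1) would be negative, which gives $\lambda/c<1$ and $|A|>1$. This would imply $a\lambda>1$, contrary to $a\le1/c$. With $X=K_1K_2$ and $Y=AK_{-2}$ we have

$$
\lambda K_1=d(1-X),\qquad \lambda A=c(1+Y),\qquad 0<Y<X. \tag{IV.5}
$$

**Lemma IV.2.** *If $\beta=\alpha/\sqrt3<1/2$, then $M$ has no positive eigenvalue.*

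Proof: Here $r=4\beta^2<2\beta$, so $\kappa=2$. Suppose that $\lambda>0$ is an eigenvalue, and put $\rho=\lambda K_1$. By (IV.5), $\rho-c>a\lambda^2$. By (II.6), $\lambda^2(d-\rho)>d\rho^2$. Hence
$$(\rho-c)(d-\rho)>ad\rho^2.$$
This quadratic inequality in $\rho$ must have positive discriminant, which means $(d-c)^2>4acd^2$.

But with $b=2\beta$ we have $d=(b+b^2)/(1+b+b^2)$ and $c=(b-b^2)/(1-b+b^2)$. Therefore

$$
\frac{d-c}{2d}=ac=\frac{b^3}{1+b^3}\in(0,1),
$$

which contradicts that inequality. $\Box$

**Lemma IV.3.** *If $\lambda>0$ is a multiple eigenvalue, then $\sum(-1)^n\phi_n^2<0$.*

Proof: First we show that $\lambda<1-r$.

Suppose $r\le1/2$. Since $m_0=a$, equations (IV.2) and (IV.3) give $a\lambda<K_1X+AY$. By (IV.5),

$$
a\lambda^2<d(1-X)X+c(1+Y)Y,\qquad a\lambda^2=d(1-X)-c(1+Y).
$$

The second relation gives $c<d$. Adding the two relations and using (II.1),

$$
2a\lambda^2<d(1-X^2)-c(1-Y^2)<d-c<\frac{2r}{1+2r}.
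$$

So $\lambda^2<(1-r)/(1+2r)\le(1-r)^2$.

Suppose $r>1/2$. The $m_n$ decrease for $n\ge1$, so the even terms carry at most half of $\sum_{n\ge1}m_n=K_1/\lambda$. Then (IV.3) gives $K_1-A=a\lambda<K_1/2+A^2$, that is, $K_1<2A(1+A)$. As $K_1<1$, this forces $A>K_1/3$, and hence $K_1>\frac32a\lambda$. By (II.6) and $d<2/3$,

$$
1>\tfrac94\,a(1+a)\lambda^2=\frac{9r\lambda^2}{4(1-r)^2}.
$$

Again $\lambda<1-r$.

Now $\phi_n=u_n/(r_n-1)$, and $|\phi_n|$ decreases along each tail. Hence

$$
\sum(-1)^n\phi_n^2<\phi_0^2-\phi_{-1}^2+\phi_{-2}^2 .
$$

Put $q=1-r_{-1}\in(0,1)$. Then $|\phi_{-1}|=A/q$. Also $|\phi_{-2}|<A$, because $r_{-2}>2$. By (IV.5), $A>c/\lambda=q/((1-q)\lambda)$. Therefore

$$
\phi_{-1}^2-\phi_{-2}^2>\frac{1+q}{(1-q)\lambda^2}>\frac1{(1-r)^2}=\phi_0^2.\qquad\Box
$$

## V. The Point Spectrum: A Hill Determinant Study

### V.1 The General Setup

For $\mathrm{Re}\,\lambda>0$, let $\mathcal E_\beta(\lambda)=\det[(\lambda-J)^{-1}(\lambda-M)]$. Its zeros are the eigenvalues of $M$, counted with algebraic multiplicity. In the variable $\theta$ it is the determinant of $I+(W''/W)(\alpha^2-\partial_\theta^2)^{-1}$ with Floquet exponent $\beta$.

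Let $\Delta(\lambda,\alpha)$ be the trace of the monodromy matrix of (II.4) over one period. Hill's formula, which holds for complex potentials [14, 6], states that

$$
\mathcal E_\beta=\frac{\Delta-2\cos2\pi\beta}{2\cosh2\pi\alpha-2\cos2\pi\beta}.
$$

So the unstable eigenvalues are the roots of

$$
h(\lambda)=\sin^2\pi\beta,\qquad\text{where }\ h=\frac{2-\Delta}4=-\sinh^2(\pi\alpha)\,\mathcal E_0 . \tag{V.1}
$$

The function $h$ does not depend on $\beta$. It is real for $\lambda>0$, and $h(+\infty)=-\sinh^2\pi\alpha$. As $\lambda\downarrow0$, $W''/W\to-1$ boundedly almost everywhere. Hence $h(0+)=\sin^2\pi\beta_1$ for $\alpha<1$.

The substitution $\phi=W\xi$ turns (II.4) into $(W^2\xi')'=\alpha^2W^2\xi$. Its Peano series gives
$$\Delta=2+\alpha^2\int_0^{2\pi} W^2\,d\theta\int_0^{2\pi} W^{-2}\,d\theta+O(\alpha^4).$$
Thus, locally uniformly in $\lambda$,

$$
\lim_{\alpha\to0}\mathcal E_0(\lambda)=\frac{\lambda(\lambda^2-2)}{(\lambda^2+4)^{3/2}}. \tag{V.2}
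$$

For $0<\alpha<1$ and $\beta=0$ we have $\kappa=1$ and $d_1=\alpha^2/(1+\alpha^2)$. Put

$$
T=2|d_0|d_1=\frac{2(1-\alpha^2)}{1+\alpha^2},\qquad P(\lambda)=\lambda+d_1K_2 ,
$$

with $K_2$ evaluated at $\beta=0$.

**Lemma V.1 (Comparison).** *We have $\mathcal E_0=\Omega P(\lambda P-T)$, where $\Omega$ is holomorphic and zero-free for $\mathrm{Re}\,\lambda>0$. Moreover,*

$$
\Omega\ge(\lambda^2+4)^{-3/2}\quad(\lambda>0),\qquad \arg\Omega\le-\tfrac32\arg(\lambda^2+4)\quad(\mathrm{Re}\,\lambda>0,\ \mathrm{Im}\,\lambda>0).
$$

*Here $\arg\Omega$ is the continuous branch that vanishes on the positive axis.*

Proof: Let $\chi_j$ be the determinant of the section of $\lambda-M$ on $[j,N]$. Let $\chi^0$ be that of $\lambda-J$ on $[-N,N]$. By the symmetry $d_{-n}=d_n$, the section of $\lambda-M$ on $[-N,N]$ has determinant $\lambda\chi_1^2-T\chi_1\chi_2$.

The ratio $\chi_1/\chi_2$ tends to $P$. The finite sections converge to the perturbation determinants, because the free resolvents converge strongly and $I-D$ is of trace class. This gives the factorization, with $\Omega=\lim\chi_2^2/\chi^0$.

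Up to a zero-free factor independent of $\alpha$, $\Omega$ is the square of the perturbation determinant on $n\ge2$, where $d_n>0$ even for $\alpha=0$. So $\Omega$ is zero-free, and continuous in $\alpha\in[0,1)$. By (V.2), it equals $(\lambda^2+4)^{-3/2}$ at $\alpha=0$.

Finally, $\chi_2$ is a power of $\lambda$ times $\prod(\lambda^2+s_j)$. The $s_j$ are the squared singular values of the block of $D^{1/2}JD^{1/2}$ joining the even and odd sites of $[2,N]$. They are nondecreasing in each $d_n$, and hence in $\alpha$. So, as $\alpha$ grows, $\chi_2$ does not decrease for $\lambda>0$, and its argument does not increase in the first quadrant. $\Box$

The function $\lambda P$ increases on the positive axis. So the unstable eigenvalue $\lambda_0(\alpha)$ at $\beta=0$ is the root of $\lambda P=T$, and $h\le0$ on $[\lambda_0,\infty)$. Since $P<\lambda+d_1$, for $s>0$ we have

$$
(1+\alpha^2)s^2+\alpha^2s\le2(1-\alpha^2)\quad\Longrightarrow\quad s<\lambda_0. \tag{V.3}
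$$

### V.2 The Collision Curve

**Theorem V.1 (The Collision Theorem).** *There is a real-analytic function $\beta_*$ on $(0,\sqrt3/2)$ such that the non-imaginary eigenvalues of $M$ are exactly the following.*

| Class | Non-imaginary eigenvalues |
|---|---|
| $\kappa=0$ | none |
| $\kappa=1$ | one simple real pair |
| $\kappa=2$, $\beta<\beta_*(\alpha)$ | two distinct simple real pairs |
| $\kappa=2$, $\beta=\beta_*(\alpha)$ | one real pair, each member with a $2\times2$ Jordan block |
| $\kappa=2$, $\beta>\beta_*(\alpha)$ | one simple non-real quadruple |

*Moreover,*

$$
\beta_*'>0,\qquad \max\{\beta_1,\ \alpha/3\}<\beta_*<\alpha/\sqrt3 .
$$

*The ratio $\beta_*/\alpha$ tends to $1/3$ as $\alpha\to0$, and to $1/\sqrt3$ as $\alpha\to\sqrt3/2$.*

Proof: The first two rows follow from Lemma III.2 and the symmetry of the spectrum. Fix $\alpha<\sqrt3/2$.

*Step 1. The three cases.* At $\beta=\beta_1$ we have $\kappa=1$. So $h$ takes the value $h(0+)=\sin^2\pi\beta_1$ exactly once on the positive axis, at a simple root. To the left of this root $h>h(0+)$. Hence $h$ attains its maximum on $(0,\infty)$ at some point $\lambda_*$.

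By Lemma IV.2 and continuity, $h<\sin^2(\pi\alpha/\sqrt3)$ on the positive axis. Define $\beta_*\in(\beta_1,\alpha/\sqrt3)$ by $\sin^2\pi\beta_*=h(\lambda_*)$.

For $\beta>\beta_1$, equation (V.1) has exactly two roots in the right half-plane, by Lemma III.2.

- If $\beta<\beta_*$, there is a real root on each side of $\lambda_*$.
- If $\beta=\beta_*$, then $\lambda_*$ is a root of order exactly two. Its eigenspace is one-dimensional by (IV.1).
- If $\beta>\beta_*$, there is no real root.

This proves the table.

*Step 2. Analyticity and the endpoints.* A positive critical point of $h$ with critical value in $(0,1)$ is a multiple eigenvalue for some $\beta$. By the table, it must be $\lambda_*$. Since $h''(\lambda_*)\ne0$, the implicit function theorem shows that $\lambda_*$ and $\beta_*$ are analytic in $\alpha$.

The function $\lambda(2-\lambda^2)(\lambda^2+4)^{-3/2}$ has the strict maximum $1/9$ at $\lambda=1/\sqrt2$. By (V.2), for small $\alpha$ the function $h$ has a local maximum with value $(1/9+o(1))\pi^2\alpha^2$. Hence $\beta_*/\alpha\to1/3$. The other limit follows from $\beta_1<\beta_*<\alpha/\sqrt3$.

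*Step 3. Monotonicity.* Along the curve the Fredholm operator $M-\lambda_*$ has a one-dimensional kernel, so $x$ can be chosen analytic in $\alpha$. Differentiate $Mx=\lambda_*x$ along the curve and pair with $\tilde x$. We have $\tilde x^Tx=0$ and $(J^T\tilde x)_n=\lambda_*(-1)^nx_n$. Therefore $\sum(-1)^n\dot d_nx_n^2=0$, that is,

$$
\sum(-1)^n\big(\alpha+(n+\beta_*)\beta_*'\big)\phi_n^2=0.
$$

By Lemma IV.3, $\beta_*'$ never vanishes. Since $\beta_*$ runs from $0$ to $1/2$, we have $\beta_*'>0$.

*Step 4. The lower bound.* If $\alpha\ge3/5$, then $\beta_1\ge\alpha/3$. So let $v=\alpha^2\le9/25$, and take $\lambda=\sqrt T/2$. Then $2\lambda>d_1$, and

$$
P(T-\lambda P)-\lambda(T-\lambda^2)=(P-\lambda)(T-\lambda P-\lambda^2)\ge(P-\lambda)(2\lambda^2-\lambda d_1)\ge0.
$$

By Lemma V.1,

$$
h(\lambda)\ge\frac{3\lambda^3\sinh^2\pi\alpha}{(\lambda^2+4)^{3/2}}=\Big(\frac{\pi\alpha}3\Big)^2e^{2\Phi(v)},\qquad \Phi(v)=\log\frac{\sinh\pi\alpha}{\pi\alpha}-\frac34\log\frac{1+7v/9}{1-v}.
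$$

The first term of $\Phi$ equals $\sum_{n\ge1}\log(1+v/n^2)$, which is concave in $v$. The logarithm in the second term is convex. So $\Phi$ is concave, and $\Phi(0)=0$. At $v=9/25$ the last fraction equals $2$, while

$$
\frac{\sinh\pi\alpha}{\pi\alpha}>1+\frac{\pi^2v}6+\frac{\pi^4v^2}{120}>1.69>2^{3/4}.
$$

Hence $\Phi>0$ on $(0,9/25]$. This gives $h(\lambda)>\sin^2(\pi\alpha/3)$, and so $\beta_*>\alpha/3$. $\Box$

**Remark V.1.** The non-real unstable eigenvalues of $\mathcal L$ are equal in number to the lattice points $k$ with $\beta_*<|\mathrm{Re}(k/p)|<1-\beta_*$, where $\beta_*$ is evaluated at $|\mathrm{Im}(k/p)|$. As $|p|\to\infty$, their proportion among all unstable eigenvalues therefore tends to $\frac4\pi\int_0^{\sqrt3/2}(1-2\beta_*)\,d\alpha$. By the theorem, this lies between $\sqrt3/\pi>0.55$ and $(2\sqrt3-1)/\pi<0.79$.

## VI. The Growth Rates

**Theorem VI.1 (The Most Unstable Floquet Exponent).** *If $0<\alpha<1$ and $0<\beta\le1/2$, then every eigenvalue of $M$ satisfies $\mathrm{Re}\,\lambda<\lambda_0(\alpha)$.*

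Proof: For positive eigenvalues this follows from (V.1), since $h\le0$ on $[\lambda_0,\infty)$. So let $\lambda$ be an eigenvalue in the open first quadrant. Put $\sigma=\mathrm{Re}\,\lambda$ and $v=\alpha^2$. Here $\kappa=2$.

Suppose first that $v\ge1/2$. We have $|d_0|+|d_{-1}|\le(2-r_0-r_{-1})/v\le(3/2-2v)/v$. Then (IV.4) gives $\sigma^2\le3(3-4v)/(16v)$. Using $\sigma\le\sigma^2+1/4$,

$$
(1+v)\sigma^2+v\sigma\le4v\sigma^2+\frac v4\le\frac{9-11v}4\le2(1-v).
$$

So $\sigma<\lambda_0$ by (V.3).

If $v<1/2$, then (V.3) gives $\lambda_0^2>1/3$. It therefore suffices to prove

$$
4\sigma^2\le1+\lambda_0^2. \tag{VI.1}
$$

Put $\zeta=\lambda^2$ and $\zeta_0=\lambda_0^2$. By (II.5),

$$
P=\lambda\Big(1+d_1\!\int\frac{d\mu_2(s)}{\zeta+s}\Big),\qquad \lambda P-T=(\zeta-\zeta_0)\Big(1+d_1\!\int\frac{s\,d\mu_2(s)}{(\zeta+s)(\zeta_0+s)}\Big).
$$

In the first quadrant, $\lambda P-T$ lies in the upper half-plane and both large parentheses lie in the lower one. Hence $\arg P\le\frac12\arg\zeta$ and $0<\arg(\lambda P-T)\le\arg(\zeta-\zeta_0)$.

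As $\beta$ decreases to $\beta_*$, the eigenvalue moves continuously within the quadrant to $\lambda_*$, and $\mathcal E_0$ stays negative. So $\arg\Omega+\arg P+\arg(\lambda P-T)$ is constant along this path, and equals its limit $\pi$ at $\lambda_*$. Put $\eta=\zeta/(\zeta+4)$ and $\eta_0=\zeta_0/(\zeta_0+4)$. Lemma V.1 gives

$$
\pi\le\arg(\zeta-\zeta_0)+\tfrac12\arg\zeta-\tfrac32\arg(\zeta+4)=\arg(\eta-\eta_0)+\tfrac12\arg\eta<\tfrac{3\pi}2 .
$$

Thus $\mathrm{Im}\big(\sqrt\eta\,(\eta-\eta_0)\big)\le0$, which is equivalent to $|\eta|+2\,\mathrm{Re}\,\eta\le\eta_0$.

With $R=|\zeta|$ and $S=|\zeta+4|$, this reads $R^2+RS+(1-\eta_0)S^2\le16$. Since $(1-\eta_0)^{-1}=1+\zeta_0/4$, we get $S^2\le16+4\zeta_0-R^2-RS$. Using $S\ge4-R$,

$$
16\sigma^2=S^2-(4-R)^2\le4\zeta_0+8R-2R^2-RS\le4\zeta_0+4R-R^2\le4\zeta_0+4.
$$

This proves (VI.1). $\Box$

Let $s(p)$ be the largest real part of an eigenvalue of $\mathcal L$, and put

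$$
s_\infty=\tfrac12|\Gamma|\max_{0<\alpha<1}\alpha\lambda_0(\alpha).
$$

The maximum exists because $\lambda_0$ is continuous and $\lambda_0^2<T$.

**Theorem VI.2 (The Sharp Growth Theorem).** *On the square torus the following hold for $t\ge0$.*

1. *If $|p|^2=1$, then $\|e^{t\mathcal L}\|\asymp\sqrt{1+t}$.*
2. *If $|p|^2=2$, then the unstable eigenvalues are non-real and semisimple, and $\|e^{t\mathcal L}\|\asymp e^{s(p)t}$.*
3. *If $|p|^2>2$, then $s(p)>|\Gamma|/(2\sqrt6)$. The only eigenvalue with real part $s(p)$ is $s(p)$ itself, and it is semisimple. The operator $e^{-s(p)t}e^{t\mathcal L}$ converges in norm to a nonzero projection of finite rank.*
4. *For every $p$, the norm of $e^{t\mathcal L}$ on the center space is $\asymp\sqrt{1+t}$.*
5. *$s(p)\le s_\infty$ for every $p$, and $s(p)\to s_\infty$ as $|p|\to\infty$.*

Proof: Apart from the classes on which $\mathcal L=0$, all but finitely many satisfy $D\ge1/2$. On these the conservation of $[x,x]$ bounds the group uniformly. The class of $ip$ meets the circle. So claim 4 follows from Theorem III.1.

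If $|p|=1$, then $\kappa=0$ for every class, which gives claim 1. If $|p|^2=2$, the only unstable classes have $\alpha=\beta=1/2$, and Theorem V.1 gives claim 2.

The bound in claim 5 is Theorem VI.1. The limit holds because $p^{-1}\mathbb Z[i]$ becomes dense and simple eigenvalues depend continuously on $(\alpha,\beta)$.

For claim 3, Lemma IV.1 shows that it suffices to find one class with a real eigenvalue
$$\lambda>\lambda_\sharp:=\frac1{\sqrt6\,\alpha}.$$
Every leading eigenvalue is then real and simple in its class, and the norm convergence follows from Theorem III.1.

*The choice of the class.* If $2$ divides $p$ in $\mathbb Z[i]$, take $w=i/2$. Otherwise $p$ has a divisor $q$ with $|q|^2$ odd and at least $5$. Choose a unit $\epsilon$ with $iq+\epsilon\in2\mathbb Z[i]$, and put
$$w=\frac i2+\frac{\epsilon}{2q}.$$
The sign of $\epsilon$ can be chosen so that $\mathrm{Im}\,w\ge1/2$. In either case $\hat k=wp$ is a lattice point.

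For $|q|^2=5,\ 9,\ 13$ we get

$$
(\alpha,\beta)=\big(\tfrac35,\tfrac15\big),\qquad\big(\tfrac23,0\big),\qquad\big(\tfrac8{13},\tfrac1{13}\big).
$$

In all other cases $|w-i/2|\le1/8$. Each of these classes has $\kappa=1$.

*A lower bound for its eigenvalue.* Equation (II.2) at $n=0$ gives

$$
\frac\lambda{|d_0|}=\frac{d_1}{\lambda+d_1K_2}+\frac{d_{-1}}{\lambda+d_{-1}K_{-2}}\ge\frac{d_1+d_{-1}}{\lambda+d_1K_2}.
$$

Suppose $\lambda\le\lambda_\sharp$. Then (II.1) and the monotonicity of $\lambda K_2$ imply

$$
\lambda_\sharp^2+d_1\lambda_\sharp K_2\ge\frac{2(1-r)}{1+2r}, \tag{VI.2}
$$

with $K_2$ evaluated at $\lambda_\sharp$. We show that this is impossible.

For $(\frac35,\frac15)$ we have $r=2/5$, $d_1=4/9$, $d_2=21/26$ and $\lambda_\sharp^2=25/54$. So (VI.2) says that $\rho:=\lambda_\sharp K_2\ge11/24$. Then $\rho/d_2+\rho^2/\lambda_\sharp^2>1.02$, contrary to (II.6).

Each of the other classes satisfies

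$$
\tfrac14\le r\le\tfrac12,\qquad \beta\le\tfrac\alpha4,\qquad \alpha\le\tfrac23,\qquad \alpha d_1\le\tfrac29 .
$$

For the two listed points, $\alpha d_1$ equals $8/39$ and $14/65$. When $|w-i/2|\le1/8$, the last inequality follows from $\alpha\le5/8$ and $r_1\le(\sqrt5/2+1/8)^2<1.55$.

Here $\lambda_\sharp>7/12$, so (II.6) gives $K_2<3/4$. Multiply (VI.2) by $\alpha^2$. The left side is then less than
$$\frac16+\frac1{6\sqrt6}<0.235.$$
Since $\alpha^2\ge16r/17$, and $r(1-r)/(1+2r)\ge1/8$ on $[\frac14,\frac12]$, the right side is at least $4/17>0.235$. This contradiction proves claim 3. $\Box$

**Remark VI.1.** Claim 3 depends on the lattice. Take $1/2<\alpha<\sqrt3/2$, and the torus whose wave vectors are generated by $p$ and $(\beta_*(\alpha)+i\alpha)p$. Its only unstable classes lie on the collision curve, so $\|e^{t\mathcal L}\|\asymp(1+t)e^{s(p)t}$.

## VII. Conclusion

We have determined the number, the type and the Jordan structure of the eigenvalues of every class, on every flat torus. A single increasing analytic curve separates the real pairs from the quadruples, and the cone containing it is optimal. The rest of the spectrum is described by a normal form. On the square torus, more than half of the unstable eigenvalues are non-real when $|p|$ is large, yet the leading one is real as soon as $|p|^2>2$.

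One arithmetic question is left open. A Jordan block occurs on the square torus for some $p$ exactly when the curve $\beta=\beta_*(\alpha)$ contains a rational point. We have not decided whether it does. By Theorem VI.2, such a block can never carry the leading eigenvalue.
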